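# The Naqvi–Sahi formula for Jack binomial coefficients from two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naqvi and Sahi gave an explicit formula for the Jack binomial coefficient of two partitions that differ in at most two rows. We give a short proof that uses no recurrences. The general case reduces to two variables, where the answer is one coefficient of a product of two explicit polynomials. The computation gives a second form of the formula, in which both positivity and the symmetry between the two rows are visible.

## 1. The theorem

Let $P_\lambda(x_1,\dots,x_M)$ be the monic Jack polynomial with parameter $\alpha=1/r$, over the field $\mathbb Q(r)$. Put $\Omega_\lambda=P_\lambda/P_\lambda(1,\dots,1)$. The binomial coefficients $b^\lambda_\mu$ of Lassalle [La] are defined by

$$\Omega_\lambda(1+x_1,\dots,1+x_M)=\sum_\mu b^\lambda_\mu\,\Omega_\mu(x_1,\dots,x_M).\tag{1}$$

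For a box $s$ of a partition $\nu$, write

$$h_\nu(s)=\operatorname{arm}_\nu(s)+r\operatorname{leg}_\nu(s),\qquad c_\nu(s)=h_\nu(s)+r,\qquad c'_\nu(s)=h_\nu(s)+1 .$$

Let $\mu\subset\lambda$ and $S=\lambda/\mu$. Let $R$, $C$ and $J$ be the sets of boxes of $\mu$ that share with $S$ only a row, only a column, and both a row and a column, respectively. Following [NS], define the *stem* and the *leaf* by

$$K^\lambda_\mu=\prod_{s\in C}\frac{c_\lambda(s)}{c_\mu(s)}\prod_{s\in R}\frac{c'_\lambda(s)}{c'_\mu(s)}\prod_{s\in J}\frac1{c_\mu(s)c'_\mu(s)},\qquad L^\lambda_\mu=\frac{b^\lambda_\mu}{K^\lambda_\mu}.$$

Suppose $S$ has exactly two nonempty rows. Let $u$ and $d$ be the lengths of the upper and lower rows, and let $m$ be the number of columns they share.

- In the *overlap case* $m>0$, put $y=0$.
- In the *gap case* $m=0$, put $y=h_\mu(s^*)$, where $s^*$ is the rightmost box of $J$.

If $S$ has at most one nonempty row, put $u=|S|$ and $d=m=y=0$. In all cases $my=0$.

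Write $(z)_k=z(z+1)\cdots(z+k-1)$ and $z^{\underline k}=z(z-1)\cdots(z-k+1)$. Throughout the paper,

$$n=d-m,\qquad v=u-m .$$

For integers $u,d\ge m\ge0$ and arbitrary $y$, define

$$L(u,d;m,y)=\sum_{\ell=0}^n\binom n\ell\,(m+1-r)_\ell\,(r)_\ell\,(y+r)_{n-\ell}\,(y+u+r+1+\ell)_{n-\ell},\tag{2}$$

$$G(u,d;m,y)=\sum_{k=0}^n\binom nk\,v^{\underline k}\,(y+r)_k\,(y+m+1+k)_{n-k}\,(y+2r+k)_{n-k}.\tag{3}$$

The sum (2) is formula (1) of [NS], written with rising factorials.

**Theorem.**

**(a)** *The leaf $L^\lambda_\mu$ depends only on the skew diagram $\lambda/\mu$, and is unchanged when that diagram is translated.*

**(b)** *If $\lambda/\mu$ has at most two nonempty rows, then*
$$L^\lambda_\mu=L(u,d;m,y)=G(u,d;m,y).$$

**(c)** *For all integers $u,d\ge m\ge0$, with $y$ an indeterminate,*
$$\frac{L(u,d;m,y)}{(y+m+1)_{d-m}\,(y+2r)_{d-m}}=\sum_{k\ge0}\frac{(u-m)^{\underline k}\,(d-m)^{\underline k}\,(y+r)_k}{k!\,(y+m+1)_k\,(y+2r)_k}.$$
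*In particular, the left side is symmetric in $u$ and $d$.*

### Previous work

The equality $L^\lambda_\mu=L(u,d;m,y)$ is the main theorem of Naqvi and Sahi [NS, Theorem 2]. Dependence on the skew diagram and the symmetry in (c) are their Theorems 1 and 3.

Their proof is the only one I know. It derives one recurrence for the leaf in the gap case and another in the overlap case, and checks (2) against each. The first check needs an auxiliary recurrence, and the second needs three expansions in a factorial basis. The symmetry takes two further recurrences and two inductions.

Okounkov and Olshanski [OO] identified $b^\lambda_\mu$ with a normalized value of an interpolation Jack polynomial. In two variables these polynomials are known to be terminating ${}_3F_2$ series; see Koornwinder [Ko, §10.3]. Bravi and Gandini [BG] proved an analogue of (a) for skew Jack functions. None of these results is used below.

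### What is new

The new contribution is the proof of (b) and (c), together with the form (3) of the general two-row leaf. The key observation is that, in the gap case, the leaf is one rational function of $y$, however far apart the rows are. It is therefore enough to treat integer values of $y$. All of these occur in two variables, as do all overlap shapes. A single coefficient extraction from (1) then handles both cases, and the answer need not be known in advance.

The telescoping argument for (a) is that of [NS], and it starts from Sahi's sum over chains [Sa]. We prove both here.

### Standard facts used

**(F1) The one-box formula** ([La]; [Ka, Proposition 2]). Let $|\nu|=|\kappa|+1$. Then $b^\nu_\kappa=0$ unless $\kappa\subset\nu$, in which case

$$b^\nu_\kappa=\prod_{\substack{s\in\kappa\text{ in the}\\ \text{column of }\nu/\kappa}}\frac{c_\nu(s)}{c_\kappa(s)}\ \prod_{\substack{s\in\kappa\text{ in the}\\ \text{row of }\nu/\kappa}}\frac{c'_\nu(s)}{c'_\kappa(s)} .$$

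This is also the starting point of [NS].

**(F2) Jack polynomials in two variables** [Ma, VI (4.17) and VI.10]. We have $P_{(p+d,d)}=(x_1x_2)^dP_{(p)}$ and

$$\sum_{p\ge0}\frac{(r)_p}{p!}\,P_{(p)}(x_1,x_2)\,t^p=(1-x_1t)^{-r}(1-x_2t)^{-r}.$$

**(F3) The Vandermonde and Pfaff–Saalschütz sums** [AAR, §2.2], in polynomial form:

$$(z+v)_j=\sum_{k=0}^j\binom jk v^{\underline k}\,(z+k)_{j-k},$$

$$\sum_{\ell=0}^N\binom N\ell(A)_\ell(B)_\ell(Z)_{N-\ell}(A+B+Z+\ell)_{N-\ell}=(A+Z)_N(B+Z)_N .$$

These two sums are used only to pass between (2) and (3).

## 2. Proof

### Step 1. What the leaf depends on

By Taylor's formula, the left side of (1) is $e^E\Omega_\lambda$, where $E=\sum_i\partial/\partial x_i$. Comparing homogeneous components gives

$$\frac{E^N}{N!}\,\Omega_\lambda=\sum_{|\mu|=|\lambda|-N}b^\lambda_\mu\,\Omega_\mu .$$

The case $N=1$ says that the matrix of $E$ is given by (F1). Hence $|S|!\,b^\lambda_\mu$ is a sum of products of one-box coefficients. There is one product for each standard tableau $T$ of shape $S$, that is, for each order of adding the boxes of $S$ to $\mu$ through partitions. In particular, $b^\lambda_\mu$ does not depend on $M$.

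Add the boxes in the order $T$. By (F1), a box $s$ that is already present, with current value $h=h(s)$, behaves as follows.

- When a box is added in its row, $s$ contributes the factor $\frac{h+2}{h+1}$, and $h$ becomes $h+1$.
- When a box is added in its column, $s$ contributes the factor $\frac{h+2r}{h+r}$, and $h$ becomes $h+r$.

A box of $\mu$ starts with $h=h_\mu(s)$. A box of $S$ starts with $h=0$ when it is added. Let $w_T(s)$ be the product of all factors contributed by $s$.

For $s\in R$ only the first rule applies, so $w_T(s)$ telescopes to $c'_\lambda(s)/c'_\mu(s)$. Likewise $w_T(s)=c_\lambda(s)/c_\mu(s)$ for $s\in C$. Boxes outside $S\cup R\cup C\cup J$ contribute no factors. Dividing by the stem gives

$$L^\lambda_\mu=\frac1{|S|!}\,\prod_{s\in J}\bigl(h_\mu(s)+r\bigr)\bigl(h_\mu(s)+1\bigr)\cdot\sum_T\ \prod_{s\in S\cup J}w_T(s).\tag{4}$$

The right side uses only two pieces of data:

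1. the *pattern* of $S$ and $J$, meaning which of their boxes share a row or a column, and in what order;
2. the starting values $h_\mu(s)$ for $s\in J$, on which it depends rationally.

Both can be read from $S$. Indeed, $J$ consists of the positions outside $S$ that have a box of $S$ to their right in the same row and a box of $S$ below them in the same column. The arm and leg in $\mu$ of such a position end just before the nearest such boxes. This description is invariant under translation, which proves (a).

### Step 2. Two variables

**Lemma.** *Let $u,d\ge1$, $0\le m\le\min(u,d)$ and $y\ge0$ be integers with $my=0$. The pair*
$$\lambda=(y+n+u,\ d),\qquad \mu=(y+n)\tag{5}$$
*has parameters $(u,d,m,y)$, and $L^\lambda_\mu=G(u,d;m,y)$.*

*Proof.* The first $n$ boxes of $\mu$ form $J$, the last $y$ form $R$, and $C$ is empty. So the parameters are as stated, and

$$K^\lambda_\mu=\frac{\binom{y+u}{y}}{(y+r)_n\,(y+1)_n}=\frac{\binom{y+v}{y}}{(y+r)_n\,(y+1)_n}.\tag{6}$$

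The second equality holds because $y=0$ or $u=v$.

By (F2), $P_{(p)}(1,1)=(2r)_p/(r)_p$ and $P_{(p)}(x,0)=x^p$. At $(x_1,x_2)=(1+x,1)$, the generating function in (F2) is

$$(1-t-xt)^{-r}(1-t)^{-r}=\sum_{j\ge0}\frac{(r)_j}{j!}\,x^jt^j\,(1-t)^{-2r-j}.$$

Taking the coefficient of $t^p$ gives $\Omega_{(p)}(1+x,1)=\sum_j\binom pj\frac{(r)_j}{(2r)_j}x^j$.

Now put $(x_1,x_2)=(x,0)$ in (1). On the right, every term indexed by a partition with two nonzero parts vanishes. Since $\lambda_1-\lambda_2=y+v$, we obtain

$$(1+x)^{d}\sum_{j\ge0}\binom{y+v}{j}\frac{(r)_j}{(2r)_j}\,x^j=\sum_{q\ge0} b^\lambda_{(q)}\,\frac{(r)_q}{(2r)_q}\,x^q .$$

Compare the coefficients of $x^{y+n}$. A contributing index $j$ satisfies $j\le y+n$ and $j\ge\max(0,y-m)=y$. Writing $j=y+k$, we get

$$b^\lambda_\mu=\sum_{k=0}^n\binom{m+n}{n-k}\binom{y+v}{y+k}\frac{(y+2r+k)_{n-k}}{(y+r+k)_{n-k}} .$$

Divide by (6), using $\binom{y+v}{y+k}=\binom{y+v}{y}\,v^{\underline k}/(y+1)_k$:

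$$L^\lambda_\mu=\sum_{k=0}^n\frac{(m+1+k)_{n-k}\,(y+1+k)_{n-k}}{(n-k)!}\ v^{\underline k}\,(y+r)_k\,(y+2r+k)_{n-k}.$$

One of $m,y$ is zero, so the fraction equals $\binom nk(y+m+1+k)_{n-k}$. The sum is therefore (3). $\square$

### Step 3. Arbitrary partitions

We show that $L^\lambda_\mu=G(u,d;m,y)$ whenever $S$ has at most two nonempty rows.

If $S$ has at most one, it is a translate of $(u)/\varnothing$. For that pair the stem is $1$, and so is the binomial coefficient (set all $x_i=0$ in (1)). By (a), $L^\lambda_\mu=1=G(u,0;0,0)$.

In the overlap case the two rows are adjacent, because the columns of a skew diagram are intervals. So $S$ is a translate of the skew diagram of (5) with $y=0$, and (a) and the Lemma apply.

In the gap case, fix $u,d\ge1$. All such shapes have the same pattern: $J$ consists of $d$ boxes to the left of the upper row of $S$, one in the column of each box of the lower row. These $d$ boxes have equal legs and consecutive arms in $\mu$. From right to left, their starting values are therefore

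$$y,\ y+1,\ \dots,\ y+d-1 .$$

Replace $y$ by an indeterminate $Y$ in (4). This gives a rational function $F_{u,d}(Y)$ over $\mathbb Q(r)$ such that $L^\lambda_\mu=F_{u,d}(y)$ for *every* gap shape with row lengths $u,d$. The substitution $Y=y$ is legitimate, because it turns each denominator into a hook $c_\nu(s)$ or $c'_\nu(s)$, which is nonzero.

By the Lemma, $F_{u,d}(y)=G(u,d;0,y)$ for $y=0,1,2,\dots$. Rational functions that agree at infinitely many points are equal. Hence $F_{u,d}(Y)=G(u,d;0,Y)$, which settles the gap case.

### Step 4. The sums (2) and (3) are equal

This is a classical type of ${}_3F_2$ transformation, and it does not need $my=0$. Expand the last factor of (2) by Vandermonde's sum:

$$(y+u+r+1+\ell)_{n-\ell}=\sum_{k}\binom{n-\ell}{k}v^{\underline k}\,(y+m+r+1+k+\ell)_{n-k-\ell}.$$

We have $\binom n\ell\binom{n-\ell}k=\binom nk\binom{n-k}\ell$ and $(y+r)_{n-\ell}=(y+r)_k\,(y+r+k)_{n-k-\ell}$. So (2) becomes

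$$\sum_{k=0}^n\binom nk v^{\underline k}\,(y+r)_k\sum_{\ell=0}^{N}\binom{N}{\ell}(A)_\ell(B)_\ell(Z)_{N-\ell}(A+B+Z+\ell)_{N-\ell},$$

where $N=n-k$, $A=m+1-r$, $B=r$ and $Z=y+r+k$. By Pfaff–Saalschütz, the inner sum is $(y+m+1+k)_{n-k}\,(y+2r+k)_{n-k}$. Thus $L(u,d;m,y)=G(u,d;m,y)$.

Together with Step 3, this proves (b). Dividing (3) by $(y+m+1)_n(y+2r)_n$ gives (c). $\blacksquare$

## 3. Positivity and an example

For a skew shape, $y$ lies in $\mathbb Z_{\ge0}+r\,\mathbb Z_{\ge0}$, so every term of (3) lies in $\mathbb Z_{\ge0}[r]$. The terms of (2) do not have this property. Also, $K^\lambda_\mu\prod_{s\in\mu}c_\mu(s)c'_\mu(s)$ is a product of hooks. This gives the following positivity statement, of the kind conjectured for all shapes in [Sa].

**Corollary.** *If $\lambda/\mu$ has at most two nonempty rows, then $L^\lambda_\mu$ and $b^\lambda_\mu\prod_{s\in\mu}c_\mu(s)c'_\mu(s)$ are polynomials in $r$ with nonnegative integer coefficients.*

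For example, take $\lambda=(7,3,3,1)$ and $\mu=(4,3,1,1)$, so that $(u,d,m,y)=(3,2,0,1+r)$. Formula (3) gives

$$\begin{aligned}L^\lambda_\mu&=(2+r)(3+r)(1+3r)(2+3r)+6(1+2r)(3+r)(2+3r)+6(1+2r)(2+2r)\\&=60+238r+275r^2+90r^3+9r^4,\end{aligned}$$

in agreement with [NS, Table 1].
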